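\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dfn}{Definition}[section]
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{Alphathm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[dfn]{Remark}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Sph{{\mathbb S}}
\def\Disk{{\mathbb D}}
\def\H{{\mathbb H}}
\def\II{\mathrm{II}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\phi{\varphi}
\def\epsilon{\varepsilon}

\title[Cone-manifolds with planar singular locus]{Global rigidity of 3--dimensional hyperbolic cone-manifolds with planar trivalent singular locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kojima and Weiss proved that a 3--dimensional hyperbolic cone-manifold with cone angles at most $\pi$ is determined by its topological type and its cone angles. It is a long-standing question whether $\pi$ can be replaced by $2\pi$.

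We give a positive answer when the singular locus is the skeleton of a simple polyhedron, embedded without knotting. In fact, every such cone-manifold with cone angles less than $2\pi$ is the double of a convex polyhedron. The proof does not deform the cone-manifold. It rests on a four-vertex theorem for contractible cycles in an arbitrary trivalent singular locus.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Cone-manifolds and doubles}
A hyperbolic cone-manifold $M$ is locally a hyperbolic cone over a spherical cone-surface, the \emph{link} of the point. Our cone-manifolds are 3--dimensional, closed, connected and orientable. The singular locus $\Sigma$ is a graph with geodesic edges, and each edge $e$ carries a cone angle $\alpha_e \ne 2\pi$. We call $\Sigma$ \emph{trivalent} if every component has a vertex and every vertex has valence three. Surfaces and homeomorphisms in topological statements are piecewise linear.

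The basic example is the \emph{double} $DP$ of a compact convex polyhedron $P \subset \H^3$. Its singular locus is the skeleton of $P$, and its cone angles are twice the dihedral angles. They can all be arbitrarily close to $2\pi$. The singular locus of $DP$ is \emph{planar}: it lies on an embedded 2--sphere. It is also 3--connected, and it is trivalent if $P$ is simple.

\subsection{Rigidity theorems for cone-manifolds}
Cone-manifolds with cone angles less than $2\pi$ are locally parametrized by these angles. This is due to Hodgson and Kerckhoff \cite{HK98} in the absence of vertices, and to Mazzeo, Montcouquiol and Weiss \cite{MM11, Mon13, Wei13} in general. Izmestiev \cite{Izm09} showed that both infinitesimal and global rigidity fail for larger angles. His non-isometric pairs have planar singular locus and are obtained by gluing two octahedra, possibly non-congruent, along their isometric boundaries. He also records the open question of global rigidity for angles less than $2\pi$.

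Global rigidity was proved for angles at most $\pi$ by Kojima \cite{Koj98} and Weiss \cite{Wei07}, who decrease the angles until Mostow rigidity applies. Beyond $\pi$, the singular locus can run into itself during such a deformation, as Yoshida \cite{Yos19} showed.

For larger angles there are uniqueness theorems within classes of structures that share a geometric decomposition. Luo and Yang \cite{LY18} treat a fixed triangulation by ideal or hyperideal tetrahedra. A convex polyhedron is determined by its combinatorics and dihedral angles, by Hodgson and Rivin \cite{HR93} if it is simple, and by a recent preprint of Li and Xiang \cite{LX26} in general. The last two results compare a double with another double. They do not compare it with an arbitrary cone structure of the same topological type.

\subsection{Results of the present paper}
We show that in the trivalent case there are no other structures.

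\begin{Alphathm}
\label{thm:1}
Let $M$ be a hyperbolic cone-manifold with all cone angles less than $2\pi$. Assume that its singular locus is a 3--connected trivalent graph lying on an embedded 2--sphere. Then $M$ is isometric to the double of a compact convex polyhedron.
\end{Alphathm}

Thus the topology alone forces a mirror symmetry. Global rigidity follows in the whole range of angles.

\begin{Alphathm}
\label{thm:2}
Let $(M, \Sigma)$ be as in Theorem \ref{thm:1}, and let $(M', \Sigma')$ be any hyperbolic cone-manifold. If a homeomorphism $(M,\Sigma) \to (M',\Sigma')$ preserves the cone angles, then there is an isometry $M \to M'$ inducing the same bijection on vertices and edges.
\end{Alphathm}

We do not settle the general question. Non-planar singular loci, vertices of higher valence and cone-manifolds without vertices are not covered by Theorem \ref{thm:2}. Our main tool, however, needs no planarity.

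Let $\Sigma$ be trivalent, with angles less than $2\pi$. The link of a vertex has three cone points, so it is the double of a convex spherical triangle, see \cite{LT92}. Hence a neighborhood of the vertex is the double of a convex trihedral cone. We call the three faces of this cone \emph{sectors}.

Take a simple cycle $e_1, \ldots, e_m$ in $\Sigma$. A \emph{push-off} of the cycle is a nearby closed curve in $M \setminus \Sigma$ that follows the edges and passes from $e_i$ to $e_{i+1}$ inside the sector between them. While following $e_i$ it turns around this edge by an angle $\tau_i \in \R$, counted positive for a right-handed screw. We call $\tau_i$ the \emph{twist}. Zeros are ignored when sign changes are counted.

\begin{Alphathm}
\label{thm:3}
Let $M$ have trivalent singular locus and all cone angles less than $2\pi$. Suppose that a push-off of a simple cycle is contractible in $M \setminus \Sigma$. Then one of the following holds.
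\begin{enumerate}
\item The cyclic sequence $\tau_1, \ldots, \tau_m$ changes sign at least four times.
\item All $\tau_i$ vanish, and the cycle bounds a totally geodesic immersed convex polygon. The polygon extends the sectors, and its interior is disjoint from $\Sigma$.
\end{enumerate}
\end{Alphathm}

Theorem \ref{thm:3} is proved in Sections \ref{sec:Curves} and \ref{sec:Twists}. Theorems \ref{thm:1} and \ref{thm:2} are deduced in Section \ref{sec:Planar}.

\subsection{Sources of the method}
The model for Theorem \ref{thm:1} is Almgren's theorem \cite{Alm66} that a minimal sphere in $\Sph^3$ is totally geodesic. Here the index count for the Hopf differential is made separately in each face, and the faces are combined by Cauchy's combinatorial lemma. Proposition \ref{prp:Curve} is a four-vertex theorem for torsion, in the tradition of Sedykh \cite{Sed94} and Ghomi \cite{Gho17}. Its proof uses the classical Sturm device of multiplying by a first harmonic. Two-convexity of the smooth part of a polyhedral space is exploited by Panov and Petrunin \cite{PP16}, and the hemisphere argument in Lemma \ref{lem:Fill} is of the same kind as theirs.

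\section{Curves on two-convex boundaries}
\label{sec:Curves}
\subsection{A four-vertex theorem}
The second fundamental form of a boundary is taken with respect to the inner normal, so that it is positive for a ball. Its trace is denoted by $H$.

\begin{dfn}
A hyperbolic 3--manifold $W$ with smooth boundary is \emph{two-convex} if the second fundamental form of $\partial W$ has a positive eigenvalue at every point.
\end{dfn}

Passing to a Klein model multiplies second fundamental forms by positive functions. So two-convexity can be checked by Euclidean computations.

\begin{prp}
\label{prp:Curve}
Let $W$ be a simply connected two-convex hyperbolic manifold, bi-Lipschitz equivalent to a covering of a compact manifold with boundary. Let $\Gamma \subset \partial W$ be a smooth simple closed curve along which $H > 0$. Let $T$ be its unit tangent, and let $n \perp T$ be a smooth unit field pointing strictly into $W$, such that
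$$
\nabla_T T = \kappa n, \qquad \kappa \ge 0.
$$
Put $\omega = \langle \nabla_T n, T \times n \rangle$, and assume that $\omega$ changes sign fewer than four times. Then $\Gamma$ is contracted in $W$ by a disk that develops into a plane. Besides, there is a function $\phi \colon \Gamma \to (-\pi, \pi)$ with
$$
\kappa \sin\phi = 0, \qquad \phi' + \omega = 0.
$$
\end{prp}

The rest of this section is devoted to the proof.

\subsection{The least area disk}
We treat $\partial W$ as an obstacle and use the following standard facts.

\begin{itemize}
\item Among the maps $u \colon \Disk \to W$ whose trace parametrizes $\Gamma$ monotonically, there is one of least energy. It is conformal and continuous on the closed disk, see \cite{Mor48, LW17}. The bi-Lipschitz assumption provides the properness and the local isoperimetric inequality required there.
\item The minimizer belongs to $W^{2,p}_{\mathrm{loc}}$ for all $p < \infty$. It is harmonic off the contact set $u^{-1}(\partial W)$, and $|\Delta u| \le C |\nabla u|^2$ in local coordinates, see \cite{Hil72, Duz87}.
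\item Consequently its branch points are isolated, with an expansion $u_z = a z^m + o(|z|^m)$, $a \neq 0$. The tangent plane extends continuously to them, see \cite{HW53}.
\end{itemize}

Let $\rho$ be the distance from $\partial W$. Almost everywhere on the contact set, the first and second derivatives of $\rho \circ u$ vanish. There the second fundamental form $\II$ of $u$ equals that of $\partial W$. Since moving $u$ inwards cannot decrease the energy, $H \le 0$ at almost all of these points. By two-convexity, $\II$ has eigenvalues of opposite signs there. Their ratio is bounded, because the image of $u$ is compact. Off the contact set, $\II$ is traceless.

Near $\Gamma$ we have $H>0$, so $u$ is harmonic near $\partial\Disk$. It is smooth up to $\partial \Disk$ by \cite{HH70}. In this collar $\Delta(\rho \circ u) \le C|\nabla(\rho \circ u)|$. By the strong maximum principle and Hopf's boundary lemma, $u$ does not touch $\partial W$ in the open collar and has no boundary branch points. Its inner conormal $N$ points strictly into $W$. In particular $N \ne -n$, and we can write
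$$
N = \cos\phi \; n + \sin\phi \; T \times n, \qquad \phi \in (-\pi, \pi).
$$

In the collar, the Hopf differential $q = \II(u_z, u_z)$ is holomorphic. With respect to the normal $T \times N$ we have $\II(T,T) = -\kappa\sin\phi$ and $\II(T,N) = \phi' + \omega$. If $\lambda > 0$ is the conformal factor of $u$, then
\begin{equation}
\label{eqn:Hopf}
z^2 q = \frac{\lambda^2}{2}\bigl(\kappa \sin\phi + i(\phi' + \omega)\bigr) \qquad \text{on } \partial\Disk.
\end{equation}

\begin{lem}
\label{lem:Winding}
Either $u$ develops into a plane, or $q$ has non-negative winding number around $0$ along some circle $|z| = r_0$ in the collar, on which $q \neq 0$.
\end{lem}
\begin{proof}
Develop $u$ into a Klein model, and let $\nu \colon \Disk \to \Sph^2$ be the Euclidean Gauss map. It is continuous, and it is of class $W^{1,p}_{\mathrm{loc}}$ off finitely many points. By the above description of $\II$, it is an orientation-reversing quasiregular map. If $\nu$ is constant, then $u$ is planar. Otherwise, by Stoilow factorization \cite{AIM09}, $\nu$ is a homeomorphism followed by a non-constant antiholomorphic map. Then $q \not\equiv 0$ in the collar, and we choose $r_0$ so that $q$ has no zeros on $|z| = r_0$.

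Trivialize the oriented plane bundle $\nu^* T\Sph^2$ over $\Disk$. Along the circle,
$$
du = a\,dz + a'\,d\bar z, \quad |a| > |a'|, \qquad d\nu = c\,d\bar z + c'\,dz, \quad |c| > |c'|.
$$
The winding number of $a$ is the total branching order $b_u$ of $u$ inside the circle. The winding number of $c$ is $-b_\nu$, where $b_\nu$ is the total branching order of $\nu$. Indeed, the homeomorphism in the factorization is a diffeomorphism near the circle, and its differential has winding number zero by the Umlaufsatz.

The form $\II$ is a positive multiple of $-\langle du, d\nu\rangle$. Shrinking $a'$ and $c'$ to zero keeps the determinant of this bilinear form negative, so its $dz^2$--part stays non-zero. Hence $q$ has the same winding number as $a \bar c$, namely $b_u + b_\nu \ge 0$.
\end{proof}

\subsection{Counting along the boundary}
\begin{proof}[Proof of Proposition \ref{prp:Curve}]
If $u$ is planar, then \eqref{eqn:Hopf} gives the assertion. Assume that it is not.

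Since $\omega$ changes sign at most twice, there is a non-zero real trigonometric polynomial $h$ of degree at most one on $\partial\Disk$ such that $h\omega \ge 0$. We take $h = \pm 1$, or $h$ with two zeros on the circle. Extend $h$ meromorphically to $\C$ and put $G = z^2 h q$. The factor $z^2h$ is a polynomial vanishing at $0$, with no other zeros in the open disk. By Lemma \ref{lem:Winding}, the winding number of $G$ along $|z| = r_0$ is at least $1$. The same holds for the winding number around $-iy$, for all small $y>0$.

Let $J \subset \partial\Disk$ be the set where $\Im G < 0$. By \eqref{eqn:Hopf}, on $J$ we have
\begin{equation}
\label{eqn:Monotone}
h\phi' < -h\omega \le 0.
\end{equation}
In particular, $\phi$ has at most countably many zeros in $J$. Choose a small $y>0$ so that $-iy$ is not the value of $G$ at any of these zeros, nor at any critical point of $G$ in the annulus $r_0 \le |z| \le 1$. This is possible: interior critical points are countable, and boundary ones are handled by Sard's theorem for $\Im G|_{\partial\Disk}$.

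Let $\Phi$ be a smooth function on the annulus equal to $h \sin\phi$ on $\partial\Disk$, and put $G_\eta = G + \eta\Phi$ for a small $\eta>0$. On $\partial\Disk$,
$$
\Re G_\eta = \Bigl(\frac{\lambda^2\kappa}{2} + \eta\Bigr) h \sin\phi, \qquad \Im G_\eta = \Im G.
$$
Thus the loop $G_\eta(\partial\Disk)$ meets the negative imaginary axis only at zeros of $\phi$ in $J$, and it avoids $-iy$. By \eqref{eqn:Monotone}, it always crosses that half-axis from right to left. So its winding number around $-iy$ is at most $0$.

On the other hand, for small $\eta$ the Jacobian of $G_\eta$ is positive at all preimages of $-iy$. Hence the winding number along $\partial\Disk$ is at least that along $|z| = r_0$, which is at least $1$. This is a contradiction.
\end{proof}

\section{Twists along a contractible cycle}
\label{sec:Twists}
Let $M$, the cycle and its push-off be as in Theorem \ref{thm:3}. We will construct $W$ and $\Gamma$ so that $\omega$ has the same signs as the twists.

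\subsection{Cutting out the singular locus}
\label{subsec:Cut}
Around an edge $e$, we use cylindrical coordinates $(r, \theta, z)$ of a Klein model whose $z$--axis contains $e$. Here $\theta \in \R/\alpha_e\Z$, and the half-planes $\theta = \mathrm{const}$ are totally geodesic. If $R>0$ and $\partial_z^2 R > 0$, then the region $r \ge R(\theta, z)$ is two-convex, however $R$ depends on $\theta$.

\begin{lem}
\label{lem:Cut}
The graph $\Sigma$ has an arbitrarily thin regular neighborhood whose complement $M_0$ is two-convex and has the following properties. Near each vertex, $\partial M_0$ cuts each sector in a curve whose curvature vector is non-zero and points into $M_0$. Along the rest of each edge, $M_0$ is given by $r \ge R_0(\theta, z)$ with $\partial_z^2R_0 > 0$.
\end{lem}
\begin{proof}
In a Klein model centered at a vertex, write the trihedral cone as $\{x_1v_1 + x_2v_2 + x_3v_3 \mid x_i \ge 0\}$. In both copies of the cone, keep the strictly convex region
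$$
F := x_1x_2 + x_2x_3 + x_3x_1 \ge \epsilon.
$$
Its boundary has creases along the sectors. Near a sector, a point is given by its projection $p$ to the sector and its signed Euclidean height $t$, and $F = F(p, |t|)$. Replace $|t|$ by a smooth even function $m(t)$ equal to $|t|$ for $|t| \ge \eta$, with $|m'| \le 2$ and $|m''| \le C/\eta$, where $\eta \ll \epsilon$. For the sector $x_3 = 0$, the sections $t = \mathrm{const}$ are then translates of hyperbolas $(x_1 + x_3)(x_2 + x_3) = \epsilon + x_3^2$ with $x_3$ fixed. They are strictly convex towards $M_0$. So the smoothed region is two-convex.

Fix a distance $d$ much smaller than all edge lengths. At distance about $d$ from the vertex, the surface consists of three tubes
$$
r = c(\theta)\epsilon/z + O(\epsilon^2), \qquad c(\theta)>0,
$$
where the error is measured in the $C^2$--norm in $z$. The smoothing contributes only $O(\eta)$ to it, because it takes place where $|\partial t/\partial r| \le \eta/r$. Thus the profiles of the tubes are strictly convex, and their tangent lines meet the edge at distance about $2d$ from the vertex. Therefore the profiles coming from the two ends of an edge can be joined by a positive strictly convex function $R_0(\theta, \cdot)$. The set of such functions is convex, so a partition of unity makes $R_0$ smooth in $\theta$.
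\end{proof}

A meridian of an edge has infinite order in $\pi_1(M_0)$. Otherwise it would bound a disk by the loop theorem, whereas its holonomy is a rotation by an angle in $(0,2\pi)$. So in the universal cover $\widetilde{M}_0$ the coordinate $\theta$ on a lifted tube runs over $\R$. The push-off lifts to a closed curve, which visits one lifted tube for each edge of the cycle.

Near the vertices, and along the edges with zero twist, let $\Gamma$ be the intersection of $\partial\widetilde M_0$ with the sectors and the half-planes extending them. These arcs are planar and have non-zero curvature. Let $n$ be their principal normal. It points into $\widetilde M_0$, and $\omega = 0$.

\subsection{Screw grooves}
\label{subsec:Groove}
Now let $e$ be an edge of the cycle with twist $\tau \ne 0$. We would like $\Gamma$ to run along $e$ itself while $n$ turns around it. To this end we cut a deep groove into the lifted tube and then slightly change the developing map. The changes for different edges are made in disjoint tubes.

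\begin{lem}
\label{lem:Groove}
The boundary and the hyperbolic metric can be changed inside the lifted tube, preserving two-convexity and the bi-Lipschitz class, so that $\Gamma$ and $n$ extend along $e$ as follows. The curve $\Gamma$ lies on the boundary and consists of a planar arc with $\kappa > 0$, a closed geodesic segment, and another planar arc with $\kappa>0$. The field $n$ points inwards, and $\omega = 0$ on the planar arcs. On the segment,
$$
H > 0, \qquad \tau\omega \ge 0, \qquad \int \omega = \tau.
$$
\end{lem}
\begin{proof}
Normalize $\theta$ so that the push-off arrives in the half-plane $\theta = 0$ and leaves in the half-plane $\theta = \tau$, with $z$ increasing. Put $w = re^{i\theta}$, so that $(w,z)$ is the developing map.

\smallskip
\emph{The groove.} Choose $k$ with $k\tau > 0$, and $b$ with $0 < b < |k|/2$, so small that $I = [-6b, k\tau + 6b]$ lies in the middle third of the edge. Take a small $c > 0$. For $k\theta \in [-4b, k\tau + 4b]$ and $z \in I$, put
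\begin{equation}
\label{eqn:Groove}
R_*(\theta, z) = c\bigl((z - k\theta)^2 - b^2\bigr).
\end{equation}
This function is positive at the ends of $I$. As in Lemma \ref{lem:Cut}, it extends beyond $I$ to a strictly convex function of $z$ that is positive outside $I$ and equals $R_0$ near the ends of the tube. By convex combinations with $R_0$, we modify and extend it so that it is unchanged for $k\theta \in [-3b, k\tau + 3b]$ and equals $R_0$ for $k\theta \notin [-4b, k\tau+4b]$. Then $\partial_z^2R_* > 0$ everywhere. For $z \in [-b, k\tau+b]$, either \eqref{eqn:Groove} holds or $R_*$ exceeds a positive constant.

Fix a small $t_0 > 0$ with $2t_0 < \min R_0$. For $\mu>0$, define $R > 0$ by
$$
R - \mu/R = R_*
$$
where $R_* \le t_0$. Put $R = R_*$ where $R_* \ge 2t_0$, and interpolate in between with an error $O(\mu)$ in $C^2$. In the first range, $R$ is an increasing convex function of $R_*$. So $\partial_z^2 R > 0$ everywhere if $\mu$ is small. The new boundary is $r = R(\theta, z)$. It differs from the old one only on a compact set.

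\smallskip
\emph{The curve.} Choose a smooth monotone function $\psi(z)$ equal to $0$ for $z \le -b/2$ and to $\tau$ for $z \ge k\tau + b/2$, with $|z - k\psi(z)| \le b/2$ in between. Let $\Gamma$ be the curve $\theta = \psi(z)$ on the new boundary. It develops to
$$
w_0(z) = R(\psi(z), z)\,e^{i\psi(z)}.
$$
On $I' = [-0.9b, k\tau + 0.9b]$ we have $R_* \le -0.19\,cb^2$ along $\Gamma$. Hence $w_0 = O(\mu)$ in $C^2(I')$.

Near $z = -0.9b$ we have $w_0 = \mu/(c(b^2 - z^2)) + O(\mu^2)$. For small $\mu$, the tangent line at this point meets the axis before $z = -0.7b$. So we can continue $w_0$ from a neighborhood of this point by a smooth non-negative function of size $O(\mu)$ in $C^2$, which has positive second derivative until it reaches zero and vanishes for $z \ge -0.6b$. Do the same at the other end of $I'$, in the half-plane $\theta = \tau$. We obtain a curve $w_1(z)$ made of two planar convex arcs and a segment of the axis. The difference $\gamma = w_1 - w_0$ is supported in $I'$ and is $O(\mu)$ in $C^2$.

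Replace the developing map in the lifted tube by
$$
(w, z) \mapsto \bigl(w + \chi(r)\gamma(z),\, z\bigr),
$$
where $\chi$ is a fixed cutoff function equal to $1$ near the boundary and to $0$ outside the tube. For small $\mu$ this is a local diffeomorphism. It defines a hyperbolic metric that is bi-Lipschitz equivalent to the old one. Now $\Gamma$ develops to $w_1$. Let $n$ be the principal normal on the planar arcs, and the unit vector in the horizontal direction $e^{i\psi(z)}$ on the segment. This field is smooth and points inwards. On the segment $\omega\,ds = d\psi$, as required.

\smallskip
\emph{Two-convexity.} Only $z \in I'$ needs to be considered. Fix a small $r_1>0$. Where $r \ge r_1$, the boundary is an $O(\mu)$--perturbation in $C^2$ of the two-convex surface $r = R_*$, uniformly in $\theta$.

Where $r < r_1$, formula \eqref{eqn:Groove} holds, and the boundary develops to
$$
(s, z) \mapsto \bigl(e^{iz/k}p(s) + \gamma(z),\, z\bigr).
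$$
Here $p$ is an arclength parametrization of the plane curve
\begin{equation}
\label{eqn:Profile}
r - \mu/r = c(k^2\theta^2 - b^2).
\end{equation}
All second derivatives of this parametrization are horizontal. Up to a positive factor, the second fundamental form is therefore
\begin{equation}
\label{eqn:Matrix}
\begin{pmatrix} \kappa_p & \pm 1/k \\ \pm 1/k & O(r_1) + O(\mu) \end{pmatrix},
\end{equation}
where $\kappa_p$ is the curvature of $p$, counted positive towards the side of larger $r$.

Put $U = 1/r$, $\sigma = r + \mu/r$ and $\zeta = r|U'|$, where primes denote $\theta$--derivatives. Differentiating \eqref{eqn:Profile} twice, we find
\begin{equation}
\label{eqn:Curv}
\zeta = \frac{2ck^2|\theta|}{\sigma}, \qquad
-(1+\zeta^2)^{3/2}\kappa_p = U'' + U = \frac{2\zeta^2}{\sigma} - \frac{2ck^2 - \sigma}{r\sigma}.
\end{equation}
Since $\sigma \le 2r_1 + cb^2 < ck^2$, this gives
$$
-\kappa_p \le \min\Bigl(\frac{2}{\sigma},\ \frac{1}{ck^2|\theta|}\Bigr).
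$$
If $\sigma < cb^2/2$, then $k^2\theta^2 \ge b^2/2$ by \eqref{eqn:Profile}. So in all cases $\kappa_p \ge -C$, with $C$ independent of $r_1$ and $\mu$. For small $r_1$, and then small $\mu$, the matrix \eqref{eqn:Matrix} has either a positive diagonal entry or a negative determinant. In both cases it has a positive eigenvalue.

\smallskip
\emph{Mean curvature.} Along the segment, $r = O(\mu)$ and $\sigma \ge 0.19\,cb^2$. Thus the last term in \eqref{eqn:Curv} dominates, and $\kappa_p > 0$. The horizontal tangent of the boundary is orthogonal to the segment, and the normal curvature of the segment is zero. Hence $H > 0$.
\end{proof}

\subsection{The four sign changes}
\begin{proof}[Proof of Theorem \ref{thm:3}]
Apply Lemma \ref{lem:Groove} to all edges of the cycle with non-zero twist. We get a simply connected two-convex manifold $W$, a simple closed curve $\Gamma \subset \partial W$, and a field $n$. The function $\omega$ changes sign as often as the sequence $(\tau_i)$ does.

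It remains to achieve $H>0$ on all of $\Gamma$. This can fail only on a compact subset of $\{\kappa > 0\}$, where the normal curvature of $\partial W$ along $\Gamma$ is positive. Take coordinates $(s,y)$ on $\partial W$ with $\Gamma = \{y = 0\}$. Push $\partial W$ inwards by $\Lambda\beta(s)\delta^2 g(y/\delta)$. Here $\beta \ge 0$ is supported in $\{\kappa>0\}$ and equals $1$ on that subset, and $g \ge 0$ has compact support and equals $y^2/2$ near $0$. The curve $\Gamma$ and the tangent planes along it do not move. The $yy$--entry of the second fundamental form along $\Gamma$ grows by $\Lambda\beta$, while the $ss$--entry changes everywhere by $O(\delta)$. For large $\Lambda$, and then small $\delta$, we obtain $H>0$ along $\Gamma$, and $W$ is still two-convex.

Suppose that the twists change sign fewer than four times, and apply Proposition \ref{prp:Curve}. We have $\phi = 0$ wherever $\kappa > 0$. Integrating $\phi' + \omega = 0$ along an edge gives $\tau_i = 0$. So no grooves were cut, $W$ lies in the universal cover of $M \setminus \Sigma$ with its original metric, and $\kappa>0$ everywhere.

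Let $\Pi$ be the component, in this universal cover, of the preimage of the plane from Proposition \ref{prp:Curve} that contains $\Gamma$. It is a totally geodesic surface in which $\Gamma$ is simple and contractible. Hence $\Gamma$ bounds an embedded disk in $\Pi$. The curvature of $\Gamma$ does not vanish, so by Gauss--Bonnet the disk has convex boundary. It is therefore isometric to a convex domain in $\H^2$.

The cycle develops to a closed planar polygon that turns in the same direction at every vertex. The curve $\Gamma$ is a smoothing of it with the same rotation index, which is one. So the polygon is convex. It is the union of our disk and the strip between $\Gamma$ and the cycle. This is the second alternative of the theorem.
\end{proof}

\section{Cone-manifolds with planar singular locus}
\label{sec:Planar}
Let $M$ be as in Theorem \ref{thm:1}, and let $S \supset \Sigma$ be the embedded sphere.

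\subsection{Vanishing of the twists}
The boundary of a regular neighborhood of $\Sigma$ consists of a pair of pants for each vertex and an annulus for each edge. The sphere $S$ meets it in disjoint curves $\Gamma_F$, one for each face $F$ of $\Sigma \subset S$. These curves are contractible in $M \setminus \Sigma$.

In each pair of pants, the curves form three arcs joining the boundary circles pairwise. Such a system of arcs is unique up to isotopy, so we may assume that the arcs lie in the sectors. Then $\Gamma_F$ is a push-off of the simple cycle $\partial F$.

The annulus of an edge $e$ is crossed by two disjoint arcs. At both ends of the annulus, the angle between them is $\alpha_e/2$. Hence both arcs turn around $e$ by the same angle. Thus $e$ has a well-defined twist $\tau_e$, the same for both adjacent faces.

\begin{lem}
\label{lem:NoTwist}
All twists $\tau_e$ vanish.
\end{lem}
\begin{proof}
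The dual graph of $\Sigma \subset S$ is simple, because $\Sigma$ is 3--connected. Mark its edges by the signs of the non-zero twists. Cauchy's lemma \cite[Section 2.1]{Ale05} says that if some edges of a simple planar graph are marked, then some vertex is incident to a marked edge and has at most two sign changes around it. The corresponding face would contradict Theorem \ref{thm:3}.
\end{proof}

\subsection{Filling in the polyhedron}
\begin{lem}
\label{lem:Fill}
Let $P \subset \H^3$ be a compact convex polyhedron and $K$ a compact convex body in its interior. Every local isometry $f \colon \operatorname{int} P \setminus K \to M \setminus \Sigma$ extends to a local isometry $\operatorname{int} P \to M \setminus \Sigma$.
\end{lem}
\begin{proof}
In the link of a singular point of $M$, every point is within distance $\pi/2$ of a cone point. For a point on an edge this is clear. For a vertex, every point of a convex spherical triangle is a non-negative combination of its vertices, and so has positive scalar product with one of them.

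Take $o \in \operatorname{int} K$, and let $K_r$ be the intersection of $K$ with the closed ball of radius $r$ around $o$. Let $r_0$ be the infimum of those $r$ for which $f$ extends to $\operatorname{int} P \setminus K_r$ with values in $M \setminus \Sigma$. Then $f$ extends to $\operatorname{int} P \setminus K_{r_0}$, and by continuity to $\partial K_{r_0}$.

Let $p \in K$ be at distance $r_0$ from $o$. Short rays from $p$ in a closed hemisphere of directions lie outside the ball, so they are mapped to rays in $M \setminus \Sigma$. This maps the closed hemisphere locally isometrically into the smooth part of the link of $f(p)$. If $f(p)$ were singular, a shortest path from the image of the center to a cone point would lift to the hemisphere, which is impossible. So $f(p) \notin \Sigma$, and $f$ extends to a neighborhood of $p$.

The set of all such $p$ is compact. Thus $r_0 > 0$ would contradict the choice of $r_0$. So $r_0 = 0$, and $f$ extends over $o$ as well.
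\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Lemma \ref{lem:NoTwist}, the sectors join along the edges into totally geodesic ribbons. They divide a neighborhood of $\Sigma$ into two halves, interchanged by the reflection in the ribbons. Each half has convex trihedral vertices and dihedral angles $\alpha_e/2$.

The fundamental group of a half is normally generated by the face cycles, and these have trivial holonomy. So the half develops into $\H^3$. By Theorem \ref{thm:3}, each face cycle develops to the boundary of a convex polygon extending the ribbon. These polygons form a closed polyhedral surface that is convex at every edge and vertex. By the theorem of van Heijenoort \cite{vH52}, applied in a Klein model, a closed locally convex surface with a point of strict convexity bounds a convex body. In our case this is a convex polyhedron $P$.

We have obtained an isometry from a neighborhood of the skeleton of $DP$ to a neighborhood of $\Sigma$. The immersed polygons from Theorem \ref{thm:3} extend it to a local isometry $f$ on a neighborhood of $\partial P$ in $DP$, which sends smooth points to smooth points. By Lemma \ref{lem:Fill}, $f$ extends over both copies of $P$.

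Thus $f \colon DP \to M$ is a local isometry of compact cone-manifolds, and hence a covering. The preimage of $\Sigma$ is the skeleton of $P$, on which $f$ is injective. So $f$ is an isometry.
\end{proof}

\subsection{Global rigidity}
\begin{proof}[Proof of Theorem \ref{thm:2}]
The cone-manifold $M'$ also satisfies the assumptions of Theorem \ref{thm:1}. So $M = DP$ and $M' = DP'$. The homeomorphism induces a combinatorial isomorphism of the simple polyhedra $P$ and $P'$ that preserves the dihedral angles.

The polar metric of $P$ is glued from spherical triangles, one for each vertex, with side lengths $\pi - \alpha_e/2$. Hence the isomorphism induces an isometry of the polar metrics. By the uniqueness part of the theorem of Hodgson and Rivin \cite{HR93}, an isometry of polar metrics of compact convex hyperbolic polyhedra comes from a congruence of the polyhedra. Doubling this congruence gives the required isometry.
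\end{proof}

\begin{rem}
Planarity enters through the existence of the face curves and through Cauchy's lemma. Trivalence ensures that each link is a double, which provides the sectors. At a vertex of higher valence the link need not be symmetric, and an additional count of sign changes inside the link would be needed.
\end{rem}

\begin{thebibliography}{AIM09}

\bibitem[Ale05]{Ale05} A.~D. Alexandrov, \emph{Convex polyhedra}, Springer, 2005.

\bibitem[Alm66]{Alm66} F.~J. Almgren, Some interior regularity theorems for minimal surfaces and an extension of Bernstein's theorem, \emph{Ann. of Math.} 84 (1966).

\bibitem[AIM09]{AIM09} K. Astala, T. Iwaniec, G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem[Duz87]{Duz87} F. Duzaar, Variational inequalities and harmonic mappings, \emph{J. Reine Angew. Math.} 374 (1987).

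\bibitem[Gho17]{Gho17} M. Ghomi, Boundary torsion and convex caps of locally convex surfaces, \emph{J. Differential Geom.} 105 (2017).

\bibitem[HW53]{HW53} P. Hartman, A. Wintner, On the local behavior of solutions of non-parabolic partial differential equations, \emph{Amer. J. Math.} 75 (1953).

\bibitem[vH52]{vH52} J. van Heijenoort, On locally convex manifolds, \emph{Comm. Pure Appl. Math.} 5 (1952).

\bibitem[HH70]{HH70} E. Heinz, S. Hildebrandt, Some remarks on minimal surfaces in Riemannian manifolds, \emph{Comm. Pure Appl. Math.} 23 (1970).

\bibitem[Hil72]{Hil72} S. Hildebrandt, On the regularity of solutions of two-dimensional variational problems with obstructions, \emph{Comm. Pure Appl. Math.} 25 (1972).

\bibitem[HK98]{HK98} C.~D. Hodgson, S.~P. Kerckhoff, Rigidity of hyperbolic cone-manifolds and hyperbolic Dehn surgery, \emph{J. Differential Geom.} 48 (1998).

\bibitem[HR93]{HR93} C.~D. Hodgson, I. Rivin, A characterization of compact convex polyhedra in hyperbolic 3-space, \emph{Invent. Math.} 111 (1993).

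\bibitem[Izm09]{Izm09} I. Izmestiev, Examples of infinitesimally flexible 3--dimensional hyperbolic cone-manifolds, arXiv:0910.2876.

\bibitem[Koj98]{Koj98} S. Kojima, Deformations of hyperbolic 3-cone-manifolds, \emph{J. Differential Geom.} 49 (1998).

\bibitem[LX26]{LX26} S. Li, X. Xiang, Global dihedral rigidity of compact convex polyhedra in hyperbolic three-space, arXiv:2612.26694.

\bibitem[LT92]{LT92} F. Luo, G. Tian, Liouville equation and spherical convex polytopes, \emph{Proc. Amer. Math. Soc.} 116 (1992).

\bibitem[LY18]{LY18} F. Luo, T. Yang, Volume and rigidity of hyperbolic polyhedral 3-manifolds, \emph{J. Topol.} 11 (2018).

\bibitem[LW17]{LW17} A. Lytchak, S. Wenger, Area minimizing discs in metric spaces, \emph{Arch. Ration. Mech. Anal.} 223 (2017).

\bibitem[MM11]{MM11} R. Mazzeo, G. Montcouquiol, Infinitesimal rigidity of cone-manifolds and the Stoker problem for hyperbolic and Euclidean polyhedra, \emph{J. Differential Geom.} 87 (2011).

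\bibitem[Mon13]{Mon13} G. Montcouquiol, Deformations of hyperbolic convex polyhedra and cone-3-manifolds, \emph{Geom. Dedicata} 166 (2013).

\bibitem[Mor48]{Mor48} C.~B. Morrey, The problem of Plateau on a Riemannian manifold, \emph{Ann. of Math.} 49 (1948).

\bibitem[PP16]{PP16} D. Panov, A. Petrunin, Ramification conjecture and Hirzebruch's property of line arrangements, \emph{Compos. Math.} 152 (2016).

\bibitem[Sed94]{Sed94} V.~D. Sedykh, Four vertices of a convex space curve, \emph{Bull. London Math. Soc.} 26 (1994).

\bibitem[Wei07]{Wei07} H. Weiss, Global rigidity of 3-dimensional cone-manifolds, \emph{J. Differential Geom.} 76 (2007).

\bibitem[Wei13]{Wei13} H. Weiss, The deformation theory of hyperbolic cone-3-manifolds with cone-angles less than $2\pi$, \emph{Geom. Topol.} 17 (2013).

\bibitem[Yos19]{Yos19} K. Yoshida, Degeneration of 3-dimensional hyperbolic cone structures with decreasing cone angles, arXiv:1909.06622.

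\end{thebibliography}

\end{document}
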